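# Coxeter sortable biclosed sets and Reading's bijection in all Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading's map from $c$-sortable elements to $c$-noncrossing partitions is bijective for finite Coxeter groups, but in general it is only injective. Abou Yassin completed it to a bijection in affine type $A$ by admitting infinite biclosed sets of roots. We obtain such a bijection for every Coxeter group of finite rank and every Coxeter element. The $c$-sortable biclosed sets are defined uniformly, through a piecewise linear deformation of the action on the dual of the geometric representation. The bijection multiplies cover reflections, and its inverse is explicit. In affine type $A$ we recover Abou Yassin's sets and map.

## Introduction

**Context.** Let $(W,S)$ be a Coxeter system of finite rank $n$ and $c$ a Coxeter element. The $c$-noncrossing partitions form the interval $\mathrm{NC}(W,c)$ below $c$ in the absolute order. Reading [Re] introduced the $c$-sortable elements and a map $nc_c$ from them to $\mathrm{NC}(W,c)$, bijective when $W$ is finite. Reading and Speyer [RS] proved that it is always injective. For the affine symmetric group, Abou Yassin [AY] supplied the missing preimages as biclosed sets, described by pattern avoidance in total orders on $\mathbb Z$. That paper announces type $\widetilde C$ and asks for a uniform treatment of the affine types, and possibly of all Coxeter groups. We give one for all Coxeter groups.

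Much is known on the side of quivers. In crystallographic types, noncrossing partitions correspond to wide subcategories and to functorially finite torsion classes [IT, IS, HK], and sortable elements correspond to finite torsion classes [IT, AIRT]. In type $\widetilde A$, Barkley [Ba] obtained the biclosed sets from torsion classes of the preprojective algebra and related them to cluster exchange graphs. Our task is to produce biclosed sets for arbitrary $W$ and to determine their cover reflections. We do not use Dyer's conjectural lattice property for biclosed sets; see [BDHMMS] for its status.

**Outline of the paper.** Write $c=s_1\cdots s_n$. Let $V$ be the geometric representation, with roots $\Phi$ and symmetric form $(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$. The Euler form $\langle\alpha_{s_i},\alpha_{s_j}\rangle$ equals $(\alpha_{s_i},\alpha_{s_j})$, $1$ or $0$ according as $i<j$, $i=j$ or $i>j$. It is the transpose of the form $E_c$ of [RS, AY]. For a real number $q>1$, $s\in S$ and $\theta\in V^*$, set
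$$s*\theta=\theta-\min\{\theta(\alpha_s),\,q\,\theta(\alpha_s)\}\,\big(\langle\alpha_s,\cdot\rangle+q^{-1}\langle\cdot,\alpha_s\rangle\big).\tag{0.1}$$
This piecewise linear involution fixes the hyperplane $\theta(\alpha_s)=0$ pointwise and exchanges its two sides. At $q=1$ it is the usual reflection. For a root $\gamma=r_1\cdots r_m\alpha_s$ with $r_i\in S$, let
$$\varepsilon_q(\theta,\gamma)=\operatorname{sgn}\,(r_m*\cdots*r_1*\theta)(\alpha_s).$$

After the background of Section 1, we prove the following in Section 2.

**Theorem A.** *The sign $\varepsilon_q(\theta,\gamma)$ does not depend on the expression chosen for $\gamma$. For every $\theta\in V^*$, the set*
$$B_c(\theta)=\{\gamma\in\Phi^+\mid \varepsilon_q(\theta,\gamma)\ge0\text{ for all }q>1\}$$
*is biclosed.*

**Definition ($c$-sortable biclosed set).** We call the sets $B_c(\theta)$ *$c$-Cambrian*. Two of them are *adjacent* if they are exactly the two values taken by $B_c$ on some open ball of $V^*$. A biclosed set is *$c$-sortable* if it is $c$-Cambrian and is joined to $\emptyset$ by finitely many adjacencies. We write $c\text{-}\mathrm{Bic}(W)$ for the set of these.

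For example, in type $A_2$ with $c=s_1s_2$, the root $\alpha_1+\alpha_2$ lies in $B_c(\theta)$ if and only if $\theta(\alpha_1)\ge0$ and $\theta(\alpha_1+\alpha_2)\ge0$. This gives the inversion sets of the five $c$-sortable elements.

Section 3 attaches a $c$-Cambrian set to each noncrossing partition, and Section 4 proves the main theorem. Below, $t_\gamma$ is the reflection in $\gamma$ and $N(w)=\Phi^+\cap -w\Phi^+$. The functional $\rho\in V^*$ equals $1$ on all simple roots. A *cover root* of a biclosed set $B$ is a root $\beta\in B$ such that $B\setminus\{\beta\}$ is biclosed.

**Theorem B (Generalized Reading bijection).** *Let $W$ be any Coxeter group of finite rank and $c$ any Coxeter element.*

1. *The cover roots of $B\in c\text{-}\mathrm{Bic}(W)$ can be listed as $\beta_1,\dots,\beta_k$ with $\langle\beta_j,\beta_i\rangle=0$ for $i<j$. The map $B\mapsto t_{\beta_1}\cdots t_{\beta_k}$ is a bijection $c\text{-}\mathrm{Bic}(W)\to\mathrm{NC}(W,c)$.*
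2. *Suppose $c=t_{\gamma_1}\cdots t_{\gamma_n}$ and $x=t_{\gamma_{n-k+1}}\cdots t_{\gamma_n}$. The preimage of $x$ is $B_c(\theta_x)$, where $\theta_x(\gamma_i)=-\rho(\gamma_i)$ for $i\le n-k$ and $\theta_x(\gamma_i)=0$ otherwise. It is the smallest $c$-Cambrian set containing its cover roots.*
3. *The finite $c$-sortable biclosed sets are the $N(w)$ with $w$ $c$-sortable, and $N(w)$ is sent to $nc_c(w)$.*
4. *If $W$ is finite or irreducible affine, a set is $c$-sortable if and only if it is the value of $B_c$ on a nonempty open set. In type $\widetilde A$, the sets and the bijection are those of [AY].*

## 1. Background

**Reflection subgroups [Dy].** A set $\Psi\subset\Phi$ stable under its own reflections is the root system of the group $G$ they generate. This is a Coxeter group, whose *simple roots* are the $\beta\in\Psi$ with $N(t_\beta)\cap\Psi=\{\beta\}$. The inversion set in $G$ of $g\in G$ is $N(g)\cap\Psi$. The roots in a plane spanned by two roots form the root system of a dihedral subgroup.

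Every reflection $t_\beta$, with $\beta\in\Phi^+$, has a reduced expression $wsw^{-1}$. Then $\beta=w\alpha_s$ and
$$N(t_\beta)=N(w)\sqcup\{\beta\}\sqcup-t_\beta N(w).\tag{1.1}$$

**Noncrossing partitions.** Let $\ell_R$ be the reflection length. We have $\ell_R(c)=n$, and the Hurwitz moves $(t,t')\mapsto(t',t'tt')$ act transitively on reduced reflection factorizations of $c$ [IS]. The elements of $\mathrm{NC}(W,c)$ are the products of subwords of these factorizations. Hurwitz moves bring any subword to the end.

**Biclosed sets.** A set of roots is *closed* if it contains every root that is a nonnegative combination of two of its elements. A set $B\subset\Phi^+$ is *biclosed* if $B$ and $\Phi^+\setminus B$ are closed. Equivalently, $\widetilde B=B\cup-(\Phi^+\setminus B)$ is closed.

**Lemma 1.1.** *Let $B$ be biclosed. A root $\beta\in B$ is a cover root if and only if $t_\beta$ stabilizes $\widetilde B\setminus\{\beta\}$. If $\beta\ne\beta'$ are cover roots, then $\beta'\notin N(t_\beta)$.*

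*Proof.* If $\beta$ is a cover root, adding either $\beta$ or $-\beta$ to $\widetilde B\setminus\{\beta\}$ gives a closed set. Hence $\widetilde B\setminus\{\beta\}$ is stable under $\gamma\mapsto\gamma-(\gamma,\beta)\beta$. Conversely, stability gives $\widetilde{B\setminus\{\beta\}}=t_\beta\widetilde B$, which is closed.

If $\beta'\in N(t_\beta)$, then $-t_\beta\beta'$ is a positive root outside $B$. Now $\beta$ is a positive combination of $\beta'$ and $-t_\beta\beta'$, so $B\setminus\{\beta'\}$ is not biclosed. ∎

**Coxeter sortable elements [Re, RS].** Let $s=s_1$. An element $w$ is $c$-sortable if and only if one of the following holds:

- $\alpha_s\in N(w)$ and $sw$ is $scs$-sortable;
- $w$ is an $sc$-sortable element of $W_{S\setminus\{s\}}$.

The element $nc_c(w)$ is the product of the cover reflections of $w$, in the order given by its $c$-sorting word. By [RS, Proposition 3.11], if $\beta$ precedes $\beta'$ in this order then $\omega_c(\beta,\beta'):=\langle\beta',\beta\rangle-\langle\beta,\beta'\rangle\ge0$.

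**Quiver representations.** Let $Q$ be a finite acyclic quiver with vertex set $I$. The space $V_Q=\mathbb R^I$ carries the Euler form $\langle\alpha_i,\alpha_j\rangle=\delta_{ij}-\#\{i\to j\}$. Let $W_Q$ be the Weyl group and $\Phi_Q$ the set of real roots. Let $c_Q$ be the Coxeter element in which the tail of each arrow precedes its head.

For $\eta\in\Phi_Q^+$ there is a unique indecomposable complex representation $M_\eta$ of dimension vector $\eta$ [Ka]. We evaluate $\varphi\in V_Q^*$ on representations through their dimension vectors. Let $\mathcal T_\varphi$ be the class of representations all of whose quotients satisfy $\varphi\ge0$. It is closed under quotients and extensions. A representation $M$ is *$\varphi$-stable* if $\varphi(M)=0$ and $\varphi>0$ on its proper nonzero quotients.

A sequence $(M_1,\dots,M_k)$ of indecomposables without self-extensions is *exceptional* if $\operatorname{Hom}(M_j,M_i)=\operatorname{Ext}^1(M_j,M_i)=0$ for $i<j$. It is *complete* if $k=|I|$. We use four known facts.

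- **(E1)** [CB, IS] A sequence $(M_{\eta_i})$ of length $|I|$ is exceptional if and only if $\prod t_{\eta_i}=c_Q$. The $\eta_i$ then form a basis.
- **(E2)** [CB] The wide subcategory generated by an exceptional sequence of length $k$ is equivalent to the category of representations of an acyclic quiver with $k$ vertices. Its simple objects, suitably ordered, form an exceptional sequence whose reflections are Hurwitz equivalent to those of the given one.
- **(E3)** [CB, KS] Cut a complete exceptional sequence in two. Let $\mathcal Y$ and $\mathcal X$ be the wide subcategories generated by the first and second parts. Each is the Hom- and Ext-perpendicular of the other. Every representation $M$ fits in an exact sequence
$$0\to Y_M\to X_M\to M\to Y^M\to X^M\to0,\qquad X_M,X^M\in\mathcal X,\quad Y_M,Y^M\in\mathcal Y.$$
- **(E4)** [ST, §4] Suppose moreover that there are no nonzero maps between distinct terms of the same part. The dimension vectors of the second part, together with the negatives of those of the first, form a *$Q$-seed*. (This is opposite to the sign convention of [ST].) A mutation of a $Q$-seed is a $Q$-seed, and mutation at $-v$ undoes mutation at $v$.

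Here the *mutation* of a set of roots at one of its elements $v$ replaces $v$ by $-v$. It replaces another element $u$ by $t_vu$ when
$$v>0\text{ and }\langle u,v\rangle<0,\qquad\text{or}\qquad v<0\text{ and }\langle v,u\rangle<0,\tag{1.2}$$
and keeps the remaining elements.

**Unfolding.** The following construction goes back to Mühlherr and Crisp; see [He, We] for forms close to ours. Let $A=\prod_m\{1,\dots,m-1\}$, the product being over the finite labels $m\ge4$ of $W$. Define $A\times A$ matrices $D_2=0$, $D_3=\mathrm{Id}$ and $D_\infty=2\,\mathrm{Id}$. For the other labels, let $D_m$ be the adjacency matrix of the path, acting on the factor indexed by $m$. The positive vector $d_a=\prod_m\sin(a_m\pi/m)$ satisfies $D_md=2\cos(\pi/m)d$ for every label.

From now on $Q$ has vertex set $S\times A$, with $(D_{m_{st}})_{ab}$ arrows $(s,a)\to(t,b)$ when $s$ precedes $t$ in $c$. Put $\hat s=\prod_a t_{\alpha_{s,a}}$. If $m_{st}=m<\infty$, the subgraph on $\{s,t\}\times A$ is a union of diagrams $A_{m-1}$, so $(\hat s\hat t)^m=1$. We obtain a homomorphism $w\mapsto\hat w$ with $\hat c=c_Q$.

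The linear maps $p(\alpha_{s,a})=d_a\alpha_s$ and $\iota(\alpha_s)=\sum_ad_a\alpha_{s,a}$ are $W$-equivariant, and $\langle v,\iota v'\rangle=\langle pv,v'\rangle$. In particular $w\mapsto\hat w$ is injective.

For $\gamma=w\alpha_s$ let $\hat\gamma=\{\hat w\alpha_{s,a}\mid a\in A\}$. This is the set of $\eta\in\Phi_Q$ with $p\eta=d_\eta\gamma$ for some $d_\eta>0$, so it depends only on $\gamma$. Its elements are pairwise orthogonal, and $\hat t_\gamma=\prod_{\eta\in\hat\gamma}t_\eta$. Moreover
$$\sum_{\eta\in\hat\gamma}d_\eta\langle v,\eta\rangle=\langle pv,\gamma\rangle\qquad(v\in V_Q).\tag{1.3}$$
For a set $X$ of roots put $\widehat X=\bigcup_{\gamma\in X}\hat\gamma$. Then $N(\hat w)=\widehat{N(w)}$: one inclusion holds because $p$ preserves signs, and equality follows from $\ell(\hat w)\le|A|\ell(w)$.

By (E1), a reduced factorization $c=t_{\gamma_1}\cdots t_{\gamma_n}$ lifts to a complete exceptional sequence. So the $\gamma_i$ form a basis of $V$, and $\langle\gamma_j,\gamma_i\rangle=0$ for $i<j$ by (1.3).

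## 2. $c$-Cambrian sets are biclosed

We interpret the signs $\varepsilon_q$ by filtered modules. Fix $q>1$. Formula (0.1) also defines involutions $\varphi\mapsto i*\varphi$ of $V_Q^*$.

### 2.1 Filtered modules

For $\lambda\in\mathbb C^I$, a module over the deformed preprojective algebra $\Pi^\lambda$ is a representation of $Q$ with a reverse map $a^*$ for each arrow $a$, such that $\sum_a(aa^*-a^*a)$ acts by $\lambda_i$ at each vertex $i$.

Suppose $\lambda_i\neq0$. The reflection functor of [CBH, §5] is an equivalence $M\mapsto M'$ from $\Pi^\lambda$-modules to $\Pi^{s_i\lambda}$-modules, acting by the simple reflection $s_i\in W_Q$ on dimension vectors. To describe it, let $U=\bigoplus M_j$, with one summand for each arrow of $Q$ joining $i$ and $j$. With suitable signs, the structure maps identify $M_i$ with the image of an idempotent $e$ of $U$. The map $M_i\to U$ is then the inclusion, and $U\to M_i$ is $\lambda_ie$. One obtains $M'$ by replacing $(e,\lambda_i)$ with $(1-e,-\lambda_i)$ and keeping all other spaces and maps.

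A *filtration* of $M$ is an increasing family $(F_k)_{k\in\mathbb Z}$ of $Q$-subrepresentations, equal to $0$ for $k\ll0$ and to $M$ for $k\gg0$, such that $a^*F_k\subset F_{k+1}$. These are analogues of the Griffiths transverse filtrations used in [Si]. Set
$$[F]=\sum_kq^k\,\underline{\dim}\,(F_k/F_{k-1})=\sum_k(q^{k+1}-q^k)\,\underline{\dim}\,(M/F_k),\tag{2.1}$$
$$K(M)=\{\varphi\in V_Q^*\mid\varphi[F]\ge0\text{ for every filtration }F\}.$$

A *partial filtration* is the same datum on the spaces $M_j$ with $j\ne i$, subject only to the conditions for arrows not incident to $i$. It filters $U$ by
$$U_k=\bigoplus_{i\to j}F_kM_j\ \oplus\ \bigoplus_{j\to i}F_{k+1}M_j .$$
Its extensions to $M$ are the increasing families with
$$eU_{k-1}\subset F_kM_i\subset U_k\cap eU.$$
They exist if and only if $eU_{k-1}\subset U_k$ for all $k$. This condition is unchanged by $e\mapsto1-e$, so the same partial filtrations extend to $M$ and to $M'$. Write $F^-$ and $F^+$ for the smallest and largest extensions to $M$, and $F'^{\pm}$ for those to $M'$. All four are monotone in the partial filtration and commute with shifts of the index.

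**Lemma 2.1.** *Fix a partial filtration that extends. If $\varphi(\alpha_i)\ge0$, then $F^+$ minimizes $\varphi$ among its extensions to $M$, $F'^-$ minimizes $i*\varphi$ among its extensions to $M'$, and the two minima are equal. If $\varphi(\alpha_i)\le0$, the same holds for $F^-$ and $F'^+$. If $\varphi(\alpha_i)\ne0$, the minimizers are unique. Consequently $K(M')=i*K(M)$.*

*Proof.* Exchanging $M$ and $M'$, we may assume $\varphi(\alpha_i)\ge0$. Then $(i*\varphi)(\alpha_i)=-q^{-1}\varphi(\alpha_i)$. By (2.1), enlarging the subspaces $F_kM_i$ strictly decreases the coordinate $[F]_i$. This identifies the minimizers.

The exact sequences $0\to U_k\cap eU\to U_k\to(1-e)U_k\to0$ give
$$[F^+]_i+q^{-1}[F'^-]_i=\sum_{i\to j}[F]_j+q^{-1}\sum_{j\to i}[F]_j .$$
Multiplying by $\varphi(\alpha_i)$ and comparing with (0.1) yields $\varphi[F^+]=(i*\varphi)[F'^-]$. ∎

For $\eta\in\Phi_Q^+$, call $\lambda$ *generic* if $\{v\in\mathbb Z^I\mid\lambda\cdot v=0\}=\mathbb Z\eta$. If $\eta\ne\alpha_i$, then $\lambda_i\neq0$ and $s_i\lambda$ is generic for $s_i\eta$. By induction on height, there is a unique $\Pi^\lambda$-module $M$ of dimension vector $\eta$, and $K_\eta:=K(M)$ does not depend on the generic $\lambda$. Lemma 2.1 gives
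$$K_{\alpha_i}=\{\varphi\mid\varphi(\alpha_i)\ge0\},\qquad K_{s_i\eta}=i*K_\eta\quad(\eta\ne\alpha_i).\tag{2.2}$$

The representation of $Q$ underlying $M$ is $M_\eta$. Indeed, multiply the defining relation by the projection onto a direct summand and take the trace. This shows that the dimension vector of the summand is killed by $\lambda$, so it is $0$ or $\eta$.

**Lemma 2.2.** *If $M_\eta\in\mathcal T_\varphi$, then $\varphi\in K_\eta$ for all $q>1$. Otherwise $\varphi\notin K_\eta$ for all large $q$.*

*Proof.* The first claim follows from (2.1). For the second, any subrepresentation $L$ gives a filtration with $F_{-1}=0$, $F_0=L$, $F_1=M$. Its value is $\varphi(L)+q\,\varphi(M/L)$. ∎

### 2.2 Proof of Theorem A

For $\eta\in\Phi^+_Q$, let $\varepsilon_q(\varphi,\eta)$ be $+$, $0$ or $-$ according as $\varphi$ lies in the interior of $K_\eta$, on its boundary, or outside it. Give $-\eta$ the opposite sign. Since $i*$ is a homeomorphism, (2.2) yields
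$$\varepsilon_q(\varphi,\alpha_i)=\operatorname{sgn}\varphi(\alpha_i),\qquad\varepsilon_q(i*\varphi,s_i\eta)=\varepsilon_q(\varphi,\eta)\quad(\eta\in\Phi_Q).$$

For $\theta\in V^*$ put $\hat\theta=\theta\circ p$. The vertices $(s,a)$, $a\in A$, are pairwise nonadjacent, and $d$ is a positive eigenvector of each $D_m$. So applying all the involutions $(s,a)*$ to $\hat\theta$ gives $\widehat{s*\theta}$. Hence, whichever expression of $\gamma$ is used,
$$\varepsilon_q(\theta,\gamma)=\varepsilon_q(\hat\theta,\eta)\qquad\text{for every }\eta\in\hat\gamma.$$
This proves that the sign is well defined. We record three properties.

- **(P1)** For $\gamma\in\Phi^+$ and any $\eta\in\hat\gamma$, we have $\gamma\in B_c(\theta)$ if and only if $M_\eta\in\mathcal T_{\hat\theta}$. If $\gamma\notin B_c(\theta)$, then $\varepsilon_q(\theta,\gamma)<0$ for all large $q$. This is Lemma 2.2.
- **(P2)** If $\varepsilon_q(\theta,\gamma)=0$, then $\varepsilon_q(\theta,\cdot)$ is $t_\gamma$-invariant. Indeed, if $\gamma=r_1\cdots r_m\alpha_s$, the word $r_1\cdots r_msr_m\cdots r_1$ fixes $\theta$ under $*$. So the roots of sign zero form the root system of a reflection subgroup. The same holds in $\Phi_Q$.
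- **(P3)** For $\gamma\in\Phi^+$ there is $h(\gamma)\in\mathbb R$ with $\varepsilon_q(\theta+r\rho,\gamma)=\operatorname{sgn}(r-h(\gamma))$ for all $r\in\mathbb R$. Indeed, $K_\eta$ is the dual cone of a nonempty set of nonzero nonnegative vectors, and $\hat\rho$ is strictly positive.

Fix $\theta$ and $q$, and list the positive roots of a plane in angular order. We claim that $h$ is monotone on them. If two consecutive roots have the same value of $h$, then $h$ is constant by (P2), because their reflections generate the dihedral group. Assume this does not happen.

For three consecutive roots $u^-,u,u^+$ we have $t_uu^-=-u^+$. Applying (P2) at $\theta+h(u)\rho$ shows that $h(u)$ lies strictly between $h(u^-)$ and $h(u^+)$. This settles the case of a finite dihedral group.

In the infinite case the roots are $u_1,u_2,\dots,u'_2,u'_1$, and $h$ is strictly monotone on each of the two sequences. Since $t_{u_k}u'_j=u_{2k+j-1}$, (P2) gives
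$$\operatorname{sgn}\big(h(u_k)-h(u'_j)\big)=\operatorname{sgn}\big(h(u_k)-h(u_{2k+j-1})\big).$$
So all the $h(u_k)$ lie below all the $h(u'_j)$ if the first sequence increases, and above them if it decreases. The same holds with the sequences exchanged, and the claim follows.

Thus $\{\gamma\in\Phi^+\mid\varepsilon_q(\theta,\gamma)\ge0\}=\{h\le0\}$ is biclosed for each $q$. By (P1), it agrees with $B_c(\theta)$ on any three given roots once $q$ is large. So $B_c(\theta)$ is biclosed. ∎

### 2.3 Stable representations

The next lemma will control cover roots. It carries a stable module along reflection functors, as is done for shard modules in [DST].

**Lemma 2.3.** *Let $\eta\in\Phi_Q^+$ and suppose that $M_\eta$ is $\varphi$-stable.*

1. *The root $\eta$ is a simple root of the subsystem $\{\zeta\in\Phi_Q\mid\varepsilon_q(\varphi,\zeta)=0\}$.*
2. *Let $w\in W_Q$ be such that $w^{-1}\eta$ is simple and $\varepsilon_q(\varphi,\cdot)$ has no zero on $N(w)$. If $\psi\in V_Q^*$ gives the same signs as $\varphi$ on $N(w)$, and $\varepsilon_q(\psi,\eta)\ge0$, then $M_\eta\in\mathcal T_\psi$.*

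*Proof.* Regard $M=M_\eta$ as a $\Pi^\lambda$-module with $\lambda$ generic. Call a triple $(M,F,\varphi)$ *tight* if $\varphi[E]\ge0$ for all filtrations $E$, with equality exactly for the shifts of $F$. By (2.1) and stability, the trivial filtration ($F_{-1}=0$, $F_0=M$) gives a tight triple. Consider any tight triple, whose dimension vector is a positive real root $\zeta$, and any vertex $i$.

If $\varphi(\alpha_i)\ne0$, then $\zeta\neq\alpha_i$ and $F$ is the unique minimizer of Lemma 2.1. Let $F'$ be the corresponding minimizer on $M'$. By that lemma, $(M',F',i*\varphi)$ is tight.

If $\varphi(\alpha_i)=0$ and $\zeta\neq\alpha_i$, we claim that $(\zeta,\alpha_i)\le0$. Both $F^+$ and $F^-$ have value $0$ and agree with $F$ on some nonzero $M_j$, so $F^+=F^-=F$. Therefore $\mathrm{gr}_kM_i\to\mathrm{gr}_kU$ is injective, and $e$ induces a surjection $\mathrm{gr}_kU\to\mathrm{gr}_{k+1}M_i$. The composite is zero. Hence $\dim U\ge2\dim M_i$, which is the claim.

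(1) Reduce $\eta$ to a simple root by reflections that each lower the height. By the two observations, the triple stays tight and the functional is nonzero at every vertex used. At the end it vanishes on the simple root. So $\eta$ has sign zero, and the roots crossed on the way have nonzero signs. By (P2), so do their images under $-t_\eta$. By (1.1), these account for all of $N(t_\eta)\setminus\{\eta\}$.

(2) Carry the tight triple, and also $\psi$, along a reduced word for $w$. At each step the two functionals have the same nonzero sign at the vertex used. So they select the same minimizers in Lemma 2.1.

Call $F$ *$\psi$-minimal* if $\psi[E]\ge\psi[F]$ whenever $E_k\subset F_k$ for all $k$. At the last stage the module is one-dimensional and the functional is nonnegative on it, so minimality holds. It also passes backwards through each step. Given $E\subset F$, let $E'$ be the minimizing extension to $M'$ of the partial filtration underlying $E$. Then $E'\subset F'$, and
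$$\psi[E]\ge(i*\psi)[E']\ge(i*\psi)[F']=\psi[F].$$
So the trivial filtration of $M$ is $\psi$-minimal. Comparing it with the filtration in the proof of Lemma 2.2 gives $(q-1)\psi(M/L)\ge0$ for every subrepresentation $L$. ∎

## 3. The biclosed set of a noncrossing partition

### 3.1 Definition

Let $x\in\mathrm{NC}(W,c)$, $k=\ell_R(x)$ and $y=cx^{-1}$. Choose positive roots $\gamma_1,\dots,\gamma_n$ and define $\theta_x$ as in Theorem B(2). Let $\mathcal W_x$ be the wide subcategory generated by the $M_\eta$ with $\eta\in\hat\gamma_i$ and $i>n-k$. Define $\mathcal W_y$ in the same way from the other indices.

Then (E3) applies with $\mathcal X=\mathcal W_x$ and $\mathcal Y=\mathcal W_y$. Each category determines the other, so neither depends on the factorizations chosen for $x$ and $y$. Let $\mathcal T_x$ be the class of quotients of objects of $\mathcal W_x$. By (E3), it is also the class of representations with no nonzero map to an object of $\mathcal W_y$.

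**Lemma 3.1.** *If $\varphi\ge0$ on the simple objects of $\mathcal W_x$ and $\varphi<0$ on those of $\mathcal W_y$, then $\mathcal T_\varphi=\mathcal T_x$. This applies to $\hat\theta_x$, and the simple objects of $\mathcal W_x$ are $\hat\theta_x$-stable.*

*Proof.* If $M\in\mathcal T_x$, then $M=X_M/Y_M$, so $\varphi(M)\ge0$. The same holds for the quotients of $M$. If $M\notin\mathcal T_x$, its image in $Y^M$ is nonzero and has value $\varphi(Y^M)-\varphi(X^M)<0$.

The functional $\hat\theta_x$ is $0$ on $\mathcal W_x$ and $-\hat\rho$ on $\mathcal W_y$. A proper nonzero quotient $M$ of a simple object of $\mathcal W_x$ is not in $\mathcal W_x$. So $Y_M\ne0$ and $\hat\theta_x(M)>0$. ∎

Part (2) of the next proposition is due to Wegener [We], and to Hubery and Krause [HK] in crystallographic types. It comes out of the proof of the other two parts.

**Proposition 3.2.** *There is a set $\Delta_x$ of $k$ positive roots with the following properties.*

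1. *The simple objects of $\mathcal W_x$ are the $M_\eta$ with $\eta\in\widehat{\Delta}_x$.*
2. *The factors of any reduced factorization of $x$ generate the reflection subgroup with simple roots $\Delta_x$, and $x$ is a Coxeter element of this subgroup.*
3. *For every $q>1$, the elements of $\Delta_x$ are simple roots of $\Psi=\{\gamma\in\Phi\mid\varepsilon_q(\theta_x,\gamma)=0\}$.*

*Proof.* Fix $q$, and let $\Psi_Q\subset\Phi_Q$ be the set of roots of sign zero at $\hat\theta_x$. Let $G$ and $G_Q$ be the reflection subgroups with root systems $\Psi$ and $\Psi_Q$. For $g\in G$, the inversion set of $\hat g$ in $G_Q$ is $\widehat{N(g)\cap\Psi}$. So $g\mapsto\hat g$ multiplies lengths by $|A|$.

If $\beta$ is simple in $\Psi$, the inversion set of $\hat t_\beta$ in $G_Q$ is $\hat\beta$. Its roots are pairwise orthogonal, so reading them off a reduced word shows that they are all simple in $\Psi_Q$. Thus reduced words of $G$ lift letter by letter to reduced words of $G_Q$.

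Let $\Sigma$ be the set of dimension vectors of the simple objects of $\mathcal W_x$. By Lemmas 3.1 and 2.3(1), it consists of simple roots of $\Psi_Q$. By (E2), the standard parabolic subgroup of $G_Q$ defined by $\Sigma$ has $\hat x$ as a Coxeter element, and it contains $t_\eta$ for $\eta\in\hat\gamma_i$, $i>n-k$. Hence these $\gamma_i$ lie in $\Psi$, and $x\in G$.

A reduced word for $x$ in $G$ lifts to one for $\hat x$, which uses each element of $\Sigma$ exactly once. Its letters therefore give a set $\Delta_x$ with $\widehat\Delta_x=\Sigma$. This set does not depend on $q$, which proves (1) and (3).

In the same way, reduced words for the $t_{\gamma_i}$, $i>n-k$, use only letters from $\Delta_x$. Hurwitz transitivity in the group generated by these letters gives (2). ∎

Define $B_x=B_c(\theta_x)$ and the half-open simplicial cone
$$C_x=\{\theta\in V^*\mid\theta\ge0\text{ on }\Delta_x,\ \ \theta<0\text{ on }\Delta_y\}.$$

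**Proposition 3.3.** *If $\Delta_x\subset B_c(\theta)$, then $B_x\subset B_c(\theta)$. Moreover $B_c(\theta)=B_x$ if and only if $\theta\in C_x$.*

*Proof.* We use (P1) throughout. If $\Delta_x\subset B_c(\theta)$, then $\mathcal T_{\hat\theta}$ contains the simple objects of $\mathcal W_x$, hence all of $\mathcal T_x$. This gives the first claim. Lemma 3.1 gives $B_c=B_x$ on $C_x$.

Conversely, assume $B_c(\theta)=B_x$. This set contains $\Delta_x$ and is disjoint from $\Delta_y$. So $\theta\ge0$ on $\Delta_x$, and $\mathcal T_x\subset\mathcal T_{\hat\theta}$. A simple object $Y$ of $\mathcal W_y$ is not in $\mathcal T_{\hat\theta}$. Its proper quotients have no nonzero map to $\mathcal W_y$, so they lie in $\mathcal T_x$. This forces $\hat\theta(Y)<0$. ∎

### 3.2 Cover roots

**Proposition 3.4.** *The set of cover roots of $B_x$ is $\Delta_x$.*

*Proof.* Let $\beta\in\Delta_x$. By (P2) and Proposition 3.2(3), for each $q$ the reflection $t_\beta$ stabilizes
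$$\{\gamma\in\Phi\mid\varepsilon_q(\theta_x,\gamma)>0\}\ \cup\ (\Psi^+\setminus\{\beta\}).$$
By (P1), these sets converge pointwise to $\widetilde B_x\setminus\{\beta\}$ as $q\to\infty$. So $\beta$ is a cover root by Lemma 1.1.

Suppose that $\beta'\notin\Delta_x$ is another cover root. By Lemma 1.1, it is not in the finite set $Z=\bigcup_{\beta\in\Delta_x}N(t_\beta)$. Choose $\theta$ in the interior of $C_x$. By (P1) and (P3), any given root has sign $+$ at $\theta$ for large $q$ if it is in $\widetilde B_x$, and sign $-$ otherwise.

Apply a word for $t_{\beta'}$ to $\theta$ using $*$. The result $\theta'$ satisfies $\varepsilon_q(\theta',\gamma)=\varepsilon_q(\theta,t_{\beta'}\gamma)$ for all $\gamma$. By Lemma 1.1, we can fix $q$ so large that, at $\theta'$, the roots of $Z\cap B_x$ have sign $+$, while $\beta'$ and the roots of $Z\setminus B_x$ have sign $-$.

Let $\beta\in\Delta_x$, with $t_\beta=wsw^{-1}$ reduced. The signs at $\theta_x$ are nonzero on $N(w)$ by Proposition 3.2(3). Taking $q$ large enough, (P1) shows that they agree there with the signs at $\theta'$. Apply Lemma 2.3(2) to $\hat\theta_x$, $\hat\theta'$, $\hat w$ and $\eta\in\hat\beta$. It gives $M_\eta\in\mathcal T_{\hat\theta'}$, that is, $\beta\in B_c(\theta')$.

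Proposition 3.3 now gives $B_x\subset B_c(\theta')$. This contradicts $\varepsilon_q(\theta',\beta')<0$. ∎

### 3.3 Mutations

A *seed* of $z\in\mathrm{NC}(W,c)$ is a set $\Delta_x\cup-\Delta_y$, where $z=yx$ and $\ell_R(z)=\ell_R(y)+\ell_R(x)$. It is a basis of the span $V_z$ of $\Delta_z$. We list it as $v_1,\dots,v_k$, negative roots first, so that $z=t_{v_1}\cdots t_{v_k}$. Then $\langle v_j,v_i\rangle=0$ for $i<j$. By Proposition 3.2(2), a subset of a seed is a seed of the corresponding subproduct.

**Lemma 3.5.** *A mutation of a seed of $z$ is a seed of $z$, and mutations are reversible.*

*Proof.* Let $u,v$ be distinct elements of a seed $\Gamma$. Their reflections, in the order of $\Gamma$, have a product $z'\in\mathrm{NC}(W,c)$. They are Hurwitz equivalent to the reflections of $\Delta_{z'}$, and a Hurwitz move conjugates an unordered pair. So, up to signs, $\{u,v\}$ is a $W$-translate of $\Delta_{z'}$. Distinct simple objects have nonpositive inner product. Hence the numbers $(\zeta,\eta)$, for $\zeta\in\hat u$ and $\eta\in\hat v$, are all $\ge0$ or all $\le0$.

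The set $\widehat\Gamma$ is a seed for the quiver of $\mathcal W_z$, in the sense of (E4). Mutate it successively at all elements of $\hat v$. These are orthogonal for the Euler form, so no step changes the pairings used at the later steps. By the previous paragraph and (1.3), each $\hat u$ becomes $\hat t_v\hat u$ if (1.2) holds, and is unchanged otherwise. The result is thus $\widehat{\Gamma'}$, where $\Gamma'$ is the mutation of $\Gamma$ at $v$. By (E4), it is again a seed for the quiver of $\mathcal W_z$.

Let $u\ne u'$ in $\Gamma'$ have the same sign. Then $\langle\zeta,\zeta'\rangle\le0$ for $\zeta\in\hat u$ and $\zeta'\in\hat u'$. By (1.3), either all these numbers vanish, or every $\zeta\in\hat u$ pairs negatively with some $\zeta'\in\hat u'$. In the second case $\zeta'$ comes after $\zeta$ in the exceptional sequence. So the relation $\langle u,u'\rangle<0$ has no cycle among roots of one sign.

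We can therefore reorder the exceptional sequence so that each set $\hat u$ is consecutive. By (E2) and the injectivity of unfolding, we get a reduced factorization $z=y'x'$, in which $y'$ and $x'$ are the products over the negative and positive parts of $\Gamma'$. The modules in each part are Hom-orthogonal, so they are the simple objects of $\mathcal W_{y'}$ and $\mathcal W_{x'}$. Hence $\Gamma'=\Delta_{x'}\cup-\Delta_{y'}$. Reversibility follows from (E4). ∎

For hereditary algebras, the next statement is the connectedness of the cluster complex. We adapt the descent argument of Hubery [Hu].

**Proposition 3.6.** *Any two seeds of $z$ are joined by mutations.*

*Proof.* Mutating $\Delta_z$ at its elements from first to last changes only their signs, and leads to $-\Delta_z$. We argue by induction on $k=\ell_R(z)$, and may assume $k\ge2$. Suppose that a mutation class $\mathcal G$ contains neither of the seeds $\pm\Delta_z$.

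For $v$ in a seed $\Gamma$, define $v^*\in V_z$ by $\langle v^*,u\rangle=\delta_{uv}$ for $u\in\Gamma$. By unitriangularity this is possible, and
$$v_k^*=v_k,\qquad v_{k-1}^*=t_{v_k}v_{k-1}.\tag{3.1}$$
Mutation at an element $u\neq v$ changes $v$ by a multiple of $u$ and preserves the span of the other elements. So it does not change $v^*$.

Call a root *visible* if it equals $v^*$ for some $v\in\Gamma\in\mathcal G$. Visible roots exist by (3.1). Let $\mu=v^*$ be one. The set $\Gamma\setminus\{v\}$ is a seed of some $z'$. By induction, mutations away from $v$ produce seeds
$$\{v'\}\cup-\Delta_{z'}\qquad\text{and}\qquad\{v''\}\cup\Delta_{z'}$$
in $\mathcal G$. Neither is $\pm\Delta_z$, so $v'>0$ and $v''<0$. Thus $v'$ is last in its seed, and $\mu=v'^*=v'$. In particular every visible root is positive.

Let $\beta$ be the last element of $\Delta_{z'}$. By (3.1), both $\beta$ and $-t_\mu\beta$ are visible, hence positive. So $\beta\in N(t_\mu)\setminus\{\mu\}$. Write $t_\mu=wsw^{-1}$ reduced. By (1.1), one of $\beta$ and $-t_\mu\beta$ lies in $N(w)$, so its reflection is shorter than $t_\mu$. Choosing $\mu$ with $\ell(t_\mu)$ minimal gives a contradiction. ∎

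## 4. Generalization of Reading's bijection

### 4.1 The bijection

*Proof of Theorem B(1) and (2).* The facets of $C_x$ correspond to the elements $v$ of the seed $\Delta_x\cup-\Delta_{cx^{-1}}$ of $c$. By Lemma 3.5, mutation at $v$ gives the seed of some $x'\in\mathrm{NC}(W,c)$. It negates $v$ and changes the other elements by multiples of $v$. So near any relative interior point of that facet, $C_x$ and $C_{x'}$ are two complementary half-spaces. By Proposition 3.3, $B_x$ and $B_{x'}$ are adjacent.

Conversely, an open ball that meets both $C_x$ and its complement contains a relative interior point of a facet. So these $n$ sets $B_{x'}$ are the only $c$-Cambrian sets adjacent to $B_x$.

Since $B_1=\emptyset$, Proposition 3.6 gives
$$c\text{-}\mathrm{Bic}(W)=\{B_x\mid x\in\mathrm{NC}(W,c)\}.$$
The cover roots of $B_x$ are $\Delta_x$ by Proposition 3.4. By Proposition 3.2(2), they have an order as in the theorem, with product $x$. Two such orders differ by exchanges of orthogonal roots, so they give the same product. The map is therefore $B_x\mapsto x$, which is a bijection. Minimality of $B_x$ is Proposition 3.3. ∎

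Let $D=\{\theta\mid\theta(\alpha_s)<0\text{ for all }s\in S\}$.

**Corollary 4.1.** *Each open chamber $\pm wD$ is contained in a cone $C_x$.*

*Proof.* We have $D=C_1$ and $-D\subset C_c$. The cones are bounded by reflecting hyperplanes, so they contain every chamber they meet. If a chamber lies in $C_x$, each neighbouring chamber meets $C_x$ or one of the cones $C_{x'}$ above. We conclude by induction on $\ell(w)$. ∎

### 4.2 Finite biclosed sets

*Proof of Theorem B(3).* Let $s=s_1$. We claim that
$$B_c(\theta)=\begin{cases}B_{sc}(\theta|_{S\setminus\{s\}})&\text{if }\theta(\alpha_s)<0,\\ \{\alpha_s\}\sqcup s\,B_{scs}(\theta\circ s)&\text{if }\theta(\alpha_s)>0.\end{cases}$$

In the first case, the vertices $(s,a)$ are sources of $Q$. If $\gamma$ involves $\alpha_s$ and $\eta\in\hat\gamma$, then $M_\eta$ has a simple quotient at one of them, so $\gamma\notin B_c(\theta)$. The signs of the other roots are computed inside $W_{S\setminus\{s\}}$.

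In the second case, consider the map of $V^*$ that multiplies the coordinate $\theta(\alpha_s)$ by $q$. By (0.1), it conjugates the involutions defined by $c$ into those defined by $scs$, and it sends $s*\theta$ to $\theta\circ s$. So the sign of $\gamma$ for $(c,\theta)$ is the sign of $s\gamma$ for $(scs,\theta\circ s)$. This proves the claim.

This recursion matches the one for sortable elements in Section 1. Induction on rank and cardinality gives two conclusions:

- if $w$ is $c$-sortable and $\theta\in wD$, then $B_c(\theta)=N(w)$;
- if $\theta$ vanishes on no root and $B_c(\theta)$ is finite, then $B_c(\theta)=N(w)$ for a $c$-sortable $w$.

By the first and Corollary 4.1, $N(w)\in c\text{-}\mathrm{Bic}(W)$ for $c$-sortable $w$. The second gives the converse, since each $C_x$ has nonempty interior.

Finally, for distinct $\beta,\beta'\in\Delta_x$, both $\langle\beta,\beta'\rangle$ and $\langle\beta',\beta\rangle$ are nonpositive, and one of them vanishes. So $\omega_c(\beta,\beta')\ge0$ implies $\langle\beta',\beta\rangle=0$. The order defining $nc_c(w)$ is therefore one of ours. ∎

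### 4.3 Affine types

*Proof of Theorem B(4).* For $W$ finite or irreducible affine, the union of the chambers $\pm wD$ is dense in $V^*$. The first assertion follows from Corollary 4.1 and Proposition 3.3.

Now let $W$ be the affine symmetric group, with generators indexed modulo $n$ and $\delta=\sum_s\alpha_s$. As in [AY], let $\overline{L_c}$ be the set of $j\in\mathbb Z$ such that $s_{j-1}$ precedes $s_j$ in $c$, and let $\overline{R_c}$ be its complement. The sets of [AY] are the inversion sets of the translation-invariant total orders $\prec$ on $\mathbb Z$ satisfying two conditions.

- For $i<j<k$, the pattern $k\prec i\prec j$ is forbidden if $j\in\overline{L_c}$, and $j\prec k\prec i$ is forbidden if $j\in\overline{R_c}$.
- The order is that of an affine permutation, or it consists of a waxing block $L\subset\overline{L_c}$, then a waning block $M$ meeting both $\overline{L_c}$ and $\overline{R_c}$, then a waxing block $R\subset\overline{R_c}$. Here $L$ and $R$ may be empty.

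The quiver $Q$ is a cycle, with an arrow $j-1\to j$ for $j\in\overline{L_c}$ and the reverse arrow for $j\in\overline{R_c}$. For $i<k$, let $P(i,k)$ be the string module with basis $e_i,\dots,e_{k-1}$. If $i\not\equiv k \bmod n$, its dimension vector is the root of the transposition $(i,k)$.

Take $\theta\in C_x$ nonzero on all roots and on $\delta$. For $i<k$, put $k\prec i$ if $P(i,k)\in\mathcal T_\theta$, and $i\prec k$ otherwise. For $i<j<k$, the module $P(i,k)$ is an extension of $P(i,j)$ and $P(j,k)$. The quotient is the former if $j\in\overline{L_c}$ and the latter otherwise. Since $\mathcal T_\theta$ is closed under extensions and quotients, $\prec$ is a total order avoiding both patterns. It is translation-invariant, and its inversion set is $B_x$ by (P1).

If $B_x$ is finite, it belongs to the family of [AY] by part (3). Assume it is infinite, and choose $f:\mathbb Z\to\mathbb R$ with $f(j+1)-f(j)=\theta(\alpha_j)$. Taking leading terms turns a subrepresentation of $P(i,k)$ into one spanned by basis vectors, with the same dimension vector. Hence $k\prec i$ if and only if
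$$f(i')<f(k')\quad\text{whenever } i\le i'<k'\le k,\quad i'\in\{i\}\cup\overline{R_c},\quad k'\in\{k\}\cup\overline{L_c}.$$
Arbitrarily long intervals satisfy this. So $f(r)<f(l)$ for all $r<l$ with $r\in\overline{R_c}$ and $l\in\overline{L_c}$, and $\theta(\delta)>0$. Define the periodic sets
$$L=\{i\mid f(l)<f(i)\text{ for some }l\in\overline{L_c},\ l>i\}\subset\overline{L_c},$$
$$R=\{k\mid f(r)>f(k)\text{ for some }r\in\overline{R_c},\ r<k\}\subset\overline{R_c},$$
and $M=\mathbb Z\setminus(L\cup R)$. The element $l\ge0$ of $\overline{L_c}$ minimizing $f$ lies in $M$. So does the element $r\le0$ of $\overline{R_c}$ maximizing $f$.

For $k-i$ large, we have $k\prec i$ if and only if $i\notin L$ and $k\notin R$. So for $i\in L$, $m\in M$, $k\in R$ and large $a$,
$$i\prec m+an\prec m\prec m-an\prec k.$$
On distant pairs, $\prec$ is the usual order within $L$ and within $R$, and the reverse order within $M$. This is the required block structure.

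Thus every $B_x$ belongs to the family of [AY]. Its image under the bijection of [AY] is a noncrossing partition obtained by multiplying its cover reflections in some order. By [AY, §1], a reordering of a reduced factorization of $x$ can have a noncrossing product only if that product is $x$. So the two maps agree on $c\text{-}\mathrm{Bic}(W)$. Both are bijections onto $\mathrm{NC}(W,c)$, so the two families coincide. ∎

### Remarks and questions

**Alignment.** A uniform definition through $c$-alignment is suggested in [AY]. The condition of [RS] cannot be kept unchanged, even on finite rank two subsystems. In type $\widetilde A_3$ with $c=s_0s_1s_2s_3$, the order $[1,2]\underline{[3,0]}$ of [AY] is $c$-sortable and has $6\prec9\prec3$. Put $\alpha=\delta-\alpha_2$ and $\beta=\delta-\alpha_1$. Its inversion set contains $\alpha$ and $\alpha+\beta$ but not $\beta$, although $\omega_c(\beta,\alpha)=1$.

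**Braids.** The two linear pieces of (0.1) are, up to normalization, a generator of the Burau representation and its inverse. Choosing between them according to a biclosed set is the rule that defines Dyer's Mikado braids; see [Go].

**Open fibers.** Outside the finite and affine types, we do not know whether every value taken by $B_c$ on a nonempty open set is $c$-sortable.
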